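\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,array,float}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\T}{^{\mathsf{T}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}
\title{Lower bounds for covering codes beyond the semidefinite bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K_q(n,r)$ be the least number of Hamming balls of radius $r$ needed to cover $\{0,\ldots,q-1\}^n$. If one ball occupies a fraction $p$ of the space, then $K_q(n,r)\geq 1/p$. Gijswijt and Polak (2025) strengthened this bound by semidefinite programming.

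In this paper, we prove that $K_q(n,r)\geq \gamma_q\min\{s^2,n^2/s^2\}/p$ whenever $s=(1-1/q)n-r\geq 1$, where $\gamma_q>0$ depends only on $q$. The gain over $1/p$ can be as large as a constant times $n$, whereas we show that the semidefinite program, with the sphere covering and Van Wee inequalities, gives at most $3/p+1$. For fixed $q$, the new bound determines $K_q(n,r)$ up to a factor $O(\log K_q(n,r))$. An elementary version of the method improves eight of the binary records of Gijswijt and Polak. For example, it raises the lower bound on $K_2(27,10)$ from $12$ to $17$.
\end{abstract}

\section{Introduction}
Fix an integer $q\geq 2$ and write $[q]=\{0,\ldots,q-1\}$. The \emph{Hamming distance} $d(\uu,\vv)$ of two words $\uu,\vv\in[q]^n$ is the number of positions in which they differ. For an integer $0\leq r\leq n$, let $K_q(n,r)$ be the minimum size of a code $C\subseteq[q]^n$ such that every word lies within distance $r$ of a codeword. The standard reference on such \emph{covering codes} is~\cite{CHLL97}. Throughout the paper, we put
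\[
p:=q^{-n}\sum_{i=0}^r\tbinom{n}{i}(q-1)^i,\qquad s:=\bigl(1-\tfrac1q\bigr)n-r,\qquad \nu:=\frac{q-1}{q^2}.
\]
So $p$ is the relative volume of a ball, and $s$ is the amount by which $r$ falls short of the average distance. The constants in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ depend only on $q$.

Counting gives the \emph{sphere covering bound}, and a random code gives an upper bound:
\begin{equation}\label{eq:classical}
1/p\;\leq\; K_q(n,r)\;\leq\; O(n/p).
\end{equation}
The problem is to locate the \emph{density} $p\,K_q(n,r)$ between $1$ and $O(n)$. For coverings of $\R^n$ by equal balls, the density is at least a constant times $n$, by a theorem of Coxeter, Few and Rogers~\cite{CFR59}. Much less is known in the Hamming space.

\paragraph{Linear and semidefinite bounds}
Let $\xi$ be the incidence vector of a code. Suppose that all codes of covering radius at most $r$ satisfy
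\begin{equation}\label{eq:linear}
X_\vv:=\sum_{\ww\in[q]^n}\lambda_{d(\vv,\ww)}\,\xi_\ww\geq\beta\qquad\text{for all }\vv\in[q]^n,
\end{equation}
where $\beta>0$ and $0\leq\lambda_i\leq\beta$. Averaging over $\vv$ shows that
\begin{equation}\label{eq:linearbound}
K_q(n,r)\geq \frac{\beta q^n}{\sum_i\lambda_i\binom ni(q-1)^i}.
\end{equation}
The sphere covering bound is of this form, and so are the bounds obtained from the inequalities of Van Wee~\cite{vW88}. Gijswijt and Polak~\cite[Theorem 2.5]{GP25} turn systems~\eqref{eq:linear} into a semidefinite program (SDP) on triples of codewords, which gave many new records for $q\leq5$. Marosi~\cite{Mar26} has since obtained records for $6\leq q\leq21$ from the same program. We will see in Proposition~\ref{prop:sdp} that the SDP can gain essentially at most a factor $2$ over~\eqref{eq:linearbound}. Other methods have been developed for the cases where $n-r$ is small~\cite{HHS09}, or where $q=2$ and $n=2r+4$~\cite{KO08}.

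\paragraph{Discrepancy bounds}
Finding a word far from all codewords is a problem of discrepancy theory, and this connection is well known (see for instance~\cite{JK26}). Let $q=2$ and $K=K_2(n,r)$. Spencer's theorem~\cite{Spe85} gives $K=\Omega(s^2)$, which is the correct order for $1\leq s\leq O(\sqrt n)$. For $K\geq n$ it gives $2s\leq D\sqrt{n\ln(2K/n)}$ with an absolute constant $D$, that is,
\[
K\geq \tfrac n2\exp\bigl(4s^2/(D^2n)\bigr).
\]
See Reis and Song~\cite{RS26} for recent work on the constants. Since $1/p\geq\exp(2s^2/n)$, such an estimate with any $D>\sqrt2$ is weaker than~\eqref{eq:classical} as soon as $s$ exceeds a large multiple of $\sqrt{n\ln n}$.

To improve the sphere covering bound for larger $s$, one needs a discrepancy argument that loses only a constant factor in the \emph{tail probability}, instead of a constant factor in the deviation. We give such an argument. It shows that for all $q$, $n$ and $r$ with $s\geq1$,
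\begin{equation}\label{eq:main}
\Omega\bigl(\min\{s^2,n^2/s^2\}\bigr)\;\leq\; p\,K_q(n,r)\;\leq\; O\bigl(\min\{s^2,n\}\bigr).
\end{equation}
The new part is the lower bound for $s/\sqrt n\to\infty$. For $s=n^{\alpha}$ with $\frac12<\alpha<1$, it exceeds the sphere covering bound and the SDP bound by a factor $\Omega(n^{2-2\alpha})$. For $r=\rho n$ with fixed $\rho<1-1/q$ and $n$ large, it gives density $\Omega((1-1/q-\rho)^{-2})$, which is unbounded as $\rho$ approaches $1-1/q$. We know of no earlier unbounded improvement of the sphere covering bound in either range.

The proof is based on the edge walk of Lovett and Meka~\cite{LM15}. We run it on a moving window of positions, as in the rounding method of B\'ar\'any and Grinberg~\cite{BG81}. The main point is to show that each codeword then accumulates almost no more variance than it would against a uniformly random word.

The closest earlier result is due to Li, Schramm and Zhou~\cite{LSZ24} and concerns the binary perceptron. They use discrepancy algorithms to find a sign vector that avoids $\Omega(n/(\kappa^2\Phi(-\kappa)))$ \emph{independent Gaussian} half-spaces of measure $\Phi(-\kappa)$, where $\kappa$ is a large constant and $\Phi$ is the normal distribution function. Our lower bound reaches the same threshold for \emph{every} code, over every fixed alphabet, and with $\kappa$ allowed to grow with $n$.

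We do not close the gap in~\eqref{eq:main}. The full analogue of the Coxeter--Few--Rogers theorem would say that the density has order $n$ for $\varepsilon n\leq r\leq(1-1/q)n-\sqrt n$. This remains open, and we do not even prove that the density tends to infinity when $r/n$ is fixed. In the Gaussian model, stable algorithms fail slightly above the threshold just mentioned~\cite{LSZ24}, which suggests that a different kind of argument is needed. Our bounds give nothing new for fixed $r$ and large $n$.

\paragraph{Outline of the paper}
Section~\ref{sec:rounding} introduces fractional words and two standard rounding tools. Section~\ref{sec:walk} analyses the walk. In Section~\ref{sec:bound} we prove~\eqref{eq:main} as Theorem~\ref{thm:main} and compare it with the SDP bound. Section~\ref{sec:tables} contains an explicit bound for small parameters and the new records.

\section{Fractional words and rounding}\label{sec:rounding}
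Let $\Delta\subseteq\R^{[q]}$ be the simplex of probability vectors. A \emph{fractional word} of length $m$ is a point $\zz=(z_{i,a})\in\Delta^m$. We identify the words in $[q]^m$ with the vertices of $\Delta^m$. Position $i$ is \emph{open} if at least two of the entries $z_{i,a}$ are positive. The \emph{excess} of $\zz$ with respect to $\cc\in[q]^m$ is
\[
e_\cc(\zz):=\sum_{i=1}^m\bigl(z_{i,c_i}-\tfrac1q\bigr).
\]
All excesses vanish at the \emph{centre} of $\Delta^m$, whose entries all equal $1/q$. For $\xx,\cc\in[q]^n$ we have
\[
d(\xx,\cc)\leq r\quad\iff\quad e_\cc(\xx)\geq s.
\]
A \emph{family} of words is a finite list in which repetitions are allowed.

The first tool is the linear algebra argument of Beck and Fiala~\cite{BF81}.

\begin{lemma}[Few open positions]\label{lem:vertex}
For every family $C$ of $N\geq1$ words in $[q]^m$, there is a $\zz\in\Delta^m$ with at most $N-1$ open positions such that $e_\cc(\zz)\leq0$ for all $\cc\in C$.
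\end{lemma}
\begin{proof}
The points of $\Delta^m$ at which all $N$ excesses are equal form a polytope that contains the centre. Let $\zz$ be a vertex of this polytope minimizing the common excess. Then the common excess is at most $0$. The polytope is cut out of $\Delta^m$ by $N-1$ equations, so the smallest face of $\Delta^m$ containing $\zz$ has dimension at most $N-1$. Each open position contributes at least $1$ to this dimension.
\end{proof}

The second tool is the partial colouring theorem of Lovett and Meka.

\begin{theorem}[\cite{LM15}]\label{thm:LM}
Let $w_1,\ldots,w_N\in\R^f$ and $y_0\in[-1,1]^f$, and let $\kappa_1,\ldots,\kappa_N\geq0$ satisfy $\sum_j e^{-\kappa_j^2/16}\leq f/16$. Then there is a $y\in[-1,1]^f$ with at least $f/2$ entries equal to $\pm1$ such that $|\langle y-y_0,w_j\rangle|\leq\kappa_j\|w_j\|_2$ for all $j$.
\end{theorem}

In~\cite{LM15} these entries are within an arbitrarily small distance of $\pm1$, and the version above follows by compactness. Iterating the theorem in the usual way gives the following form of Spencer's theorem for $q$ symbols (compare~\cite{DS03}).

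\begin{proposition}[Rounding]\label{prop:rounding}
There is a constant $A=A(q)\geq1$ with the following property. Let $\zz\in\Delta^m$ have at most $b$ open positions, where $b\geq1$. Let $C$ be a family of words, and let $h_\cc\geq0$ be numbers with
\begin{equation}\label{eq:roundingcondition}
\sum_{\cc\in C}e^{-h_\cc^2/(16A^2)}\leq b.
\end{equation}
Then there is a word $\xx\in[q]^m$ with $e_\cc(\xx)<e_\cc(\zz)+(A+h_\cc)\sqrt b$ for all $\cc\in C$.
\end{proposition}
\begin{proof}
Let $A:=1+8\sum_{k\geq0}q^{1/4}(1-\frac1{2q})^{k/4}$. We modify $\zz$ in rounds $k=0,1,\ldots$ until it is a word.

Suppose that $f\geq1$ positions are open. In each of them, choose two positive entries and allow them to vary while keeping their sum fixed. The resulting fractional words are parametrized affinely by $y\in[-1,1]^f$, where $y_i=\pm1$ means that one of the two entries is zero. Each $e_\cc$ is an affine function of $y$ whose gradient has norm at most $\sqrt f$. By~\eqref{eq:roundingcondition}, Theorem~\ref{thm:LM} applies with $\kappa_\cc=h_\cc/A+4\sqrt{\ln(16b/f)}$. It makes at least $f/2$ further entries zero. Since $f\leq b$ and $\ln x\leq\sqrt x$, it changes $e_\cc$ by at most
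\[
\kappa_\cc\sqrt f\leq 8\,(1+h_\cc/A)\,(f/b)^{1/4}\sqrt b.
\]
The number of positive entries minus $m$ lies between $f$ and $qf$, so in each round it is multiplied by at most $1-\frac1{2q}$. Hence $f/b\leq q(1-\frac1{2q})^k$ in round $k$. The total change of $e_\cc$ is therefore less than $A(1+h_\cc/A)\sqrt b$.
\end{proof}

\section{A walk with almost no extra variance}\label{sec:walk}
In this section we fix integers $m,b\geq1$ and put $L:=\lceil m/b\rceil$. We also fix a family $C$ of words in $[q]^m$, with thresholds $u_\cc>A\sqrt b$. We look for a word $\xx$ with $e_\cc(\xx)<u_\cc$ for all $\cc\in C$. To find it, we walk inside the polytope
\[
\Pi:=\{\zz\in\Delta^m\mid e_\cc(\zz)\leq u_\cc-A\sqrt b\ \text{ for all }\cc\in C\}
\]
until fewer than $b$ positions are open, and then apply Proposition~\ref{prop:rounding}.

Let $\zz\in\Pi$. Call $\cc\in C$ \emph{tight} if its inequality holds with equality, and let $k(\zz)$ be the number of tight members of $C$. If at least $b$ positions are open, call the first $b$ of them \emph{active}. Let $U(\zz)$ be the space of vectors $w=(w_{i,a})$ such that $\sum_aw_{i,a}=0$ for every $i$, and $w_{i,a}=0$ unless $i$ is active and $z_{i,a}>0$. Let $F(\zz)\subseteq U(\zz)$ be the subspace on which $\sum_iw_{i,c_i}=0$ for every tight $\cc$.

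The walk $Z_t$ starts at the centre of $\Delta^m$. From a point $\zz$, it follows a standard Brownian motion in $\zz+F(\zz)$ until a further entry becomes zero or a further member of $C$ becomes tight. It then continues in the same way from the new point. Write $k_t:=k(Z_t)$, and define the martingales
\[
Y_\cc(t):=\sum_{i=1}^m\int_0^t(1-2Z_{i,c_i})\,dZ_{i,c_i}\qquad(\cc\in C).
\]
We stop the walk at the first time $\tau$ at which one of the following holds:
\begin{itemize}
\item[(a)] fewer than $b$ positions are open,
\item[(b)] $k_\tau\geq b/2$,
\item[(c)] $\int_0^\tau k_t\,dt=b$,
\item[(d)] $Y_\cc(\tau)=b$ for some $\cc\in C$.
\end{itemize}
For $t<\tau$, let $P_t$ and $Q_t$ be the orthogonal projections onto $F(Z_t)$ and $U(Z_t)$. Then
\begin{equation}\label{eq:projections}
P_t\preceq Q_t,\qquad \tr(Q_t-P_t)\leq k_t,\qquad \tr P_t\geq b-k_t>b/2.
\end{equation}
As $\Pi$ is bounded, each Brownian piece almost surely ends in finite time. Zero entries stay zero and tight words stay tight, so the number of pieces is bounded. Thus $\tau$ is almost surely finite, and $Z$ is a bounded continuous martingale in $\Pi$ with covariation matrix $\int P_t\,dt$.

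Put $\tau_0:=0$. For $1\leq j\leq L$, let $\tau_j$ be the first time at which fewer than $b$ of the positions $i\leq jb$ are open, or $\tau$ if the walk stops earlier. Then $\tau_0\leq\tau_1\leq\cdots\leq\tau_L=\tau$, and only positions $i\leq jb$ move before time $\tau_j$.

Uniformly random symbols in $jb$ positions would contribute variance $\nu jb$ to an excess. The next lemma says that the walk adds at most $2b$ to this, whatever the value of $j$. We write $[\,\cdot\,]$ for quadratic variation and put
\[
T_j:=(\nu j+2)\,b.
\]

\begin{lemma}[Variance]\label{lem:variance}
For all $\cc\in C$ and $1\leq j\leq L$, we have $[e_\cc(Z)]_{\tau_j}\leq T_j$ and $[Y_\cc]_{\tau_j}\leq T_j$.
\end{lemma}
\begin{proof}
For a matrix $G$ indexed by the pairs $(i,a)$, let $\tr_\cc G$ be the sum of its diagonal entries at the pairs $(i,c_i)$. Let $w$ be a vector supported on these pairs, with entries in $[-1,1]$. The matrix $Q_t$ is block diagonal with one block for each position, and $w$ has at most one nonzero entry in each block. So~\eqref{eq:projections} gives
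\[
w\T P_tw\leq w\T Q_tw\leq\tr_\cc Q_t\leq\tr_\cc P_t+k_t.
\]
Both martingales are integrals of such vectors $w$ against $Z$. By rule (c), both quadratic variations are therefore at most $b+\int_0^{\tau_j}\tr_\cc P_t\,dt$.

Let $V_t$ be the value of $\sum_{i\leq jb}Z_{i,c_i}(1-Z_{i,c_i})$ at time $t$. By It\^o's formula,
\[
0\leq V_{\tau_j}=V_0+Y_\cc(\tau_j)-\int_0^{\tau_j}\tr_\cc P_t\,dt.
\]
We have $V_0\leq\nu jb$, and $Y_\cc(\tau_j)\leq b$ by rule (d). So the integral is at most $\nu jb+b$.
\end{proof}

\begin{lemma}[Time spent tight]\label{lem:time}
We have $\E\int_0^\tau k_t\,dt\leq4\sum_{j=1}^L\E\,k_{\tau_j}$.
\end{lemma}
\begin{proof}
Fix $j$ and $\cc$. Let $\sigma$ be the first time in $[\tau_{j-1},\tau_j]$ at which $\cc$ is tight, or $\tau_j$ if there is none. If $\tau_{j-1}<\tau_j$, then fewer than $b$ of the positions $i\leq(j-1)b$ are open at time $\tau_{j-1}$. So at most $2b$ positions move during $[\tau_{j-1},\tau_j]$, and each of them changes $\|Z\|_2^2$ by at most $1$. By~\eqref{eq:projections} and optional stopping,
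\[
\frac b2\,\E[\tau_j-\sigma]\leq\E\int_\sigma^{\tau_j}\tr P_t\,dt
=\E\bigl[\|Z_{\tau_j}\|_2^2-\|Z_\sigma\|_2^2\bigr]\leq2b\Pr[\sigma<\tau_j].
\]
Here $\tau_j-\sigma$ is the time that $\cc$ spends tight in $[\tau_{j-1},\tau_j]$, and $\sigma<\tau_j$ implies that $\cc$ is tight at time $\tau_j$. Summing over $\cc$ and $j$ proves the lemma.
\end{proof}

Let $g$ be a standard normal variable. For $u\in\R$, define
\[
\Psi(u):=\sum_{j=1}^L\sum_{h=0}^\infty e^{-h^2/(16A^2)}\,\Pr\bigl[g\sqrt{T_j}\geq u-(A+h+1)\sqrt b\,\bigr].
\]

\begin{proposition}[Existence of an uncovered word]\label{prop:walk}
Suppose that
\begin{itemize}
\item[\textup{(i)}] $u_\cc>A\sqrt b$ for all $\cc\in C$,
\item[\textup{(ii)}] $|C|\leq\frac14e^{b/(5L)}$,
\item[\textup{(iii)}] $\Sigma:=\sum_{\cc\in C}\Psi(u_\cc)\leq b/20$.
\end{itemize}
Then there is a word $\xx\in[q]^m$ with $e_\cc(\xx)<u_\cc$ for all $\cc\in C$.
\end{proposition}
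\begin{proof}
A continuous martingale $X$ with $X_0=0$ is a time-changed Brownian motion~\cite[Chapter V]{RY99}. So if its quadratic variation is at most $T$, the reflection principle gives
\begin{equation}\label{eq:reflection}
\Pr[\sup_tX_t\geq u]\leq2\Pr[g\sqrt T\geq u]\qquad\text{for all }u\in\R.
\end{equation}
For $u\geq0$, the right-hand side is at most $e^{-u^2/(2T)}$.

By Lemma~\ref{lem:variance} and~\eqref{eq:reflection}, the probability that $\cc$ is tight at time $\tau_j$ is at most $2\Pr[g\sqrt{T_j}\geq u_\cc-A\sqrt b\,]$. Comparing with the terms $h=0$ of $\Psi$, we find $\sum_j\E\,k_{\tau_j}\leq2\Sigma$. By Markov's inequality and Lemma~\ref{lem:time}, (b) holds with probability at most $4\Sigma/b$, and (c) holds with probability at most $8\Sigma/b$. Since $\nu\leq\frac14$, we have $2T_L\leq5Lb$. So (d) holds with probability at most $|C|e^{-b/(5L)}\leq\frac14$.

Define $h_\cc\geq0$ by $e_\cc(Z_\tau)=u_\cc-(A+h_\cc)\sqrt b$. Lemma~\ref{lem:variance} with $j=L$ and~\eqref{eq:reflection} give
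\[
\E\,e^{-h_\cc^2/(16A^2)}\leq\sum_{h\geq0}e^{-h^2/(16A^2)}\Pr[h_\cc<h+1]\leq2\Psi(u_\cc).
\]
Hence~\eqref{eq:roundingcondition} fails with probability at most $2\Sigma/b$.

The four probabilities add up to at most $\frac14+14\Sigma/b<1$. So there is an outcome in which both (a) and~\eqref{eq:roundingcondition} hold. Applying Proposition~\ref{prop:rounding} to $Z_\tau$ gives the required word.
\end{proof}

\section{The bound for covering codes}\label{sec:bound}
Proposition~\ref{prop:walk} involves Gaussian tails, which can differ from $p$ by an exponentially large factor. We therefore fill most positions with uniformly random symbols, and use the walk only on a final block that is short enough for the Gaussian approximation to be accurate.

\subsection{A tail estimate}
Let $S_k:=\sum_{i=1}^k(\zeta_i-1/q)$, where the $\zeta_i$ are independent Bernoulli variables of mean $1/q$, independent of $g$. The excess of a uniformly random word of length $k$ is distributed as $S_k$. In particular, $p=\Pr[S_n\geq s]$.

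Assume that $\sqrt n\leq s\leq n/(2q)$, and put
\[
\alpha:=\frac1q+\frac sn\in\Bigl[\frac1q,\frac34\Bigr],\qquad
\theta:=\ln\frac{\alpha}{1-\alpha}-\ln\frac1{q-1},\qquad
\Lambda:=\ln\E\,e^{\theta S_1}.
\]
The mean value theorem and Taylor's theorem give
\begin{equation}\label{eq:theta}
4s/n\leq\theta\leq O(s/n),\qquad\Lambda=\tfrac12\nu\theta^2+O(\theta^3).
\end{equation}

\begin{lemma}\label{lem:tail}
For all integers $0\leq m\leq n$, all $T\geq1$ and all $w\in\R$, we have
\[
\Pr\bigl[S_{n-m}+g\sqrt T\geq s-w\bigr]\leq O(p)\,\sqrt{\frac n{n-m+T}}\;\exp\bigl(\theta w+\tfrac12\theta^2T-m\Lambda\bigr).
\]
\end{lemma}
\begin{proof}
Let $X:=S_{n-m}+g\sqrt T$ and $x:=s-w$. Write $\widetilde\E$ for expectation under the probability measure with density proportional to $e^{\theta X}$. Then
\[
\Pr[X\geq x]=e^{(n-m)\Lambda+\theta^2T/2-\theta x}\;\widetilde\E\bigl[e^{-\theta(X-x)}\mathbf 1_{X\geq x}\bigr].
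\]
Under the new measure the summands are still independent, the $\zeta_i$ have mean $\alpha$, and $g$ is normal with variance $1$. One of $n-m$ and $T$ is at least half of their sum, so $X$ lies in any given unit interval with probability $O((n-m+T)^{-1/2})$. Summing a geometric series, we see that the last expectation is $O(\theta^{-1}(n-m+T)^{-1/2})$.

The same change of measure for $S_n$ gives
\[
p=e^{n\Lambda-\theta s}\;\widetilde\E\bigl[e^{-\theta(S_n-s)}\mathbf 1_{S_n\geq s}\bigr].
\]
Now $S_n-s$ is distributed as $\Bin(n,\alpha)-\alpha n$, where $\alpha n=n-r$ is an integer. Since $n/s\leq\sqrt n\leq n/4$, Stirling's formula shows that it takes each integer value in $[0,n/s]$ with probability $\Omega(n^{-1/2})$. By~\eqref{eq:theta}, this expectation is $\Omega(\theta^{-1}n^{-1/2})$. Dividing the two estimates proves the lemma.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Covering lower bound]\label{thm:main}
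For every $q\geq2$ there are constants $\gamma_q,\gamma_q'>0$ such that, for all $n$ and $r$ with $s=(1-1/q)n-r\geq1$,
\[
\gamma_q\,\frac{\min\{s^2,\,n^2/s^2\}}{p}\;\leq\;K_q(n,r)\;\leq\;\gamma_q'\,\frac{\min\{s^2,\,n\}}{p}.
\]
\end{theorem}
\begin{proof}
Let $C\subseteq[q]^n$ have covering radius at most $r$, and let $\mu:=p|C|\geq1$ be its density.

\emph{The lower bound for $s^2\leq2An$.} Apply Lemma~\ref{lem:vertex}, and then Proposition~\ref{prop:rounding} with $b=|C|$ and all $h_\cc=0$. This gives a word all of whose excesses are less than $A\sqrt{|C|}$. That word is covered, so $|C|>s^2/A^2$. Moreover $p=\Omega(1)$, by the central limit theorem for large $n$ and by $p\geq q^{-n}$ for the remaining $n$. Hence $\mu=\Omega(s^2)$.

\emph{The lower bound for $s^2>2An$.} Put $b:=\lceil n^2/s^2\rceil$, and suppose that $\mu<\gamma b$, where $0<\gamma<1$. We derive a contradiction if $\gamma$ is small enough in terms of $q$. Since $\mu\geq1$, we have $b>1/\gamma$, so we may assume that $b$ is as large as we like. In particular $\sqrt n\leq s\leq n/(2q)$. Let
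\[
m:=\min\{n,\;b\lceil\ln^2b\rceil\},\qquad L:=\lceil m/b\rceil\leq\lceil\ln^2b\rceil.
\]
By~\eqref{eq:theta}, we have $16\leq\theta^2b\leq O(1)$ and $m\theta^3=O(L/\sqrt b)=O(1)$. Therefore
\begin{equation}\label{eq:mLambda}
m\Lambda=\tfrac12\nu\theta^2Lb+O(1).
\end{equation}

Write each codeword as $\cc=(\cc',\cc'')\in[q]^{n-m}\times[q]^m$. Choose $\yy\in[q]^{n-m}$ uniformly at random, and set $u_\cc:=s-e_{\cc'}(\yy)$. A word $(\yy,\xx)$ is uncovered precisely when $e_{\cc''}(\xx)<u_\cc$ for all $\cc\in C$. This inequality is automatic if $u_\cc>m$. So it suffices to show that, for some $\yy$, the family of those $\cc''$ with $u_\cc\leq m$ satisfies conditions (i)--(iii) of Proposition~\ref{prop:walk}.

For $1\leq j\leq L$ and $w\in\R$, define
\[
H_j(w):=\sum_{\cc\in C}\Pr_{\yy,g}\bigl[g\sqrt{T_j}\geq u_\cc-w\bigr]=|C|\Pr\bigl[S_{n-m}+g\sqrt{T_j}\geq s-w\bigr].
\]
We have $n/(n-m+T_j)\leq L/(\nu j)\leq(L-j+1)/\nu$. Hence Lemma~\ref{lem:tail} and~\eqref{eq:mLambda} give
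\begin{equation}\label{eq:H}
H_j(w)\leq O(\mu)\,\sqrt{L-j+1}\;e^{\theta w-8\nu(L-j)}.
\end{equation}
Note also that the expected number of $\cc\in C$ with $u_\cc\leq w$ is at most $2H_1(w)$, because $\Pr[g\geq0]=\frac12$.

Consider (i). If $m=n$, then $u_\cc=s>2An/s\geq A\sqrt b$ for every $\cc$. Otherwise $L=\lceil\ln^2b\rceil$, and (i) fails with probability at most
\[
2H_1(A\sqrt b)=O\bigl(b\sqrt L\,e^{-8\nu L}\bigr),
\]
which tends to $0$ as $b\to\infty$.

Consider (ii). Since $\theta m=O(L\sqrt b)$, the expected size of the family is at most
\[
2H_1(m)\leq\exp\bigl(O(\sqrt b\,\ln^2b)\bigr).
\]
On the other hand, $b/(5L)=\Omega(b/\ln^2b)$. By Markov's inequality, the probability that (ii) fails tends to $0$ as $b\to\infty$.

Consider (iii). By~\eqref{eq:H} and $\theta\sqrt b=O(1)$,
\begin{align*}
\E\sum_{\cc\in C}\Psi(u_\cc)&=\sum_{j=1}^L\sum_{h\geq0}e^{-h^2/(16A^2)}H_j\bigl((A+h+1)\sqrt b\bigr)\\
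&\leq O(\mu)\sum_{\ell\geq0}\sqrt{\ell+1}\,e^{-8\nu\ell}\;\sum_{h\geq0}e^{-h^2/(16A^2)+O(h)}=O(\mu).
\end{align*}
So (iii) fails with probability $O(\mu/b)=O(\gamma)$.

For small $\gamma$, all three conditions thus hold for some $\yy$. Proposition~\ref{prop:walk} then gives an uncovered word, a contradiction.

\emph{The upper bound.} If we choose $N>(n\ln q)/p$ words at random, the expected number of uncovered words is $q^n(1-p)^N<1$. So $K_q(n,r)=O(n/p)$, which suffices if $n\leq n_0:=\lceil4s^2\rceil$.

Now let $n>n_0$. The probability $\Pr[S_k\geq\sqrt k/2]$ is positive for every $k\geq1$ and has a positive limit, so $\Pr[S_{n_0}\geq s]=\Omega(1)$. The random argument then gives $O(n_0)$ words of length $n_0$ such that every word of that length has excess at least $s$ with respect to one of them. Append to each of these each of the $q$ constant words of length $n-n_0$. The excesses with respect to the constant words sum to zero, so one of them is nonnegative. Hence $K_q(n,r)=O(s^2)$.
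\end{proof}

\begin{remark}[Sharpness]
The two bounds differ by a factor $O(1+s^2/n)$. Since $K_q(n,r)\geq1/p\geq e^{2s^2/n}$, this factor is $O(\ln K_q(n,r))$. If $s/\sqrt n\to\infty$ and $s/n\to0$, then $\ln(1/p)=(1+o(1))s^2/(2\nu n)$ by Stirling's formula, and the theorem gives
\[
\ln\frac{K_q(n,r)}{n}=(1+o(1))\,\frac{s^2}{2\nu n}.
\]
For example, if $s\sim\sqrt{2a\nu\,n\ln n}$ with $a>0$ fixed, then $K_q(n,r)=n^{1+a+o(1)}$. The sphere covering bound is only $n^{a+o(1)}$ in this case.
\end{remark}

\subsection{Comparison with the SDP bound}
We next show that the semidefinite program of~\cite{GP25} stays close to the linear bounds from which it is built.

\begin{proposition}[Limit of the SDP bound]\label{prop:sdp}
Consider the program of~\cite[Theorem 2.5]{GP25} for one or several systems~\eqref{eq:linear}. Let $B$ be the largest of the corresponding bounds~\eqref{eq:linearbound}, and assume that $B\leq q^n/4$. Then the lower bound on $K_q(n,r)$ given by the program is at most $2B+1$.
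\end{proposition}
\begin{proof}
Let $\xi$ be the incidence vector of a random set $C$ that contains each word independently with probability $\varepsilon:=2B/q^n\leq\frac12$. In the notation of~\cite{GP25}, take
\[
M_{\uu,\vv}=\E[\xi_\uu\xi_\vv],\quad M'_{\uu,\vv}=\E[\xi_\zero\xi_\uu\xi_\vv],\quad M''=M-M',\quad N_{\uu,\vv}=\E[(X_\zero-\beta)\xi_\uu\xi_\vv].
\]
The constraints in Propositions 2.1, 2.2 and 2.4(ii),(iii) of~\cite{GP25} hold for the matrices of every subset of $[q]^n$, so they hold for these averages. The remaining constraints are the matrix cut inequalities and the Lasserre constraint. They read
\begin{equation}\label{eq:sdpconstraints}
\E[(X_\vv-\beta)\chi]\geq0\qquad\text{and}\qquad\E[(X_\zero-\beta)f^2]\geq0,
\end{equation}
where $\chi$ is the indicator of prescribed values of $\xi_\zero$ and $\xi_\uu$, and $f$ is any affine function of $\xi$.

Normalize $\beta=1$, and write $\lambda_\ww:=\lambda_{d(\zero,\ww)}\in[0,1]$. Then $\varepsilon\sum_\ww\lambda_\ww\geq2$. Decreasing the $\lambda_i$ only decreases the expectations in~\eqref{eq:sdpconstraints}, so we may assume equality. Conditionally on $\xi_\zero$ and $\xi_\uu$, the mean of $X_\vv$ is at least $2-2\varepsilon\geq1$. This proves the first inequality.

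For the second, write $f=a+\sum_\ww f_\ww(\xi_\ww-\varepsilon)$ and $\omega:=\varepsilon(1-\varepsilon)$. By independence,
\[
\E[(X_\zero-1)f^2]=a^2+2a\omega\sum_\ww\lambda_\ww f_\ww+\omega\sum_\ww\bigl(1+(1-2\varepsilon)\lambda_\ww\bigr)f_\ww^2.
\]
Define $y\geq0$ by $y^2=2(1-\varepsilon)\,\omega\sum_\ww\lambda_\ww f_\ww^2$. The last term above is at least $y^2$, and $|\omega\sum_\ww\lambda_\ww f_\ww|\leq y$ by the Cauchy--Schwarz inequality. So the expression is at least $(|a|-y)^2\geq0$.

The matrices are therefore feasible. Their objective value is
\[
q^n\sum_{\uu,\vv}M'_{\uu,\vv}=\E|C|^3\leq(2B)^3+3(2B)^2+2B\leq(2B+1)^3,
\]
and the SDP bound is the cube root of the minimum.
\end{proof}

\begin{remark}
The computations in~\cite{GP25} use the sphere covering inequalities, for which~\eqref{eq:linearbound} equals $1/p$, and for $q=2$ also the Van Wee inequalities. The latter have $\beta=\lceil\frac{n+1}{r+1}\rceil$, with $\lambda_i=\beta$ for $i<r$, $\lambda_r=\lambda_{r+1}=1$, and $\lambda_i=0$ otherwise. For $r<n/2$ we have $\frac{n+1}{r+1}\geq\frac23\beta$, so
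\[
\tbinom nr+\tbinom n{r+1}=\tfrac{n+1}{r+1}\tbinom nr\geq\tfrac23\beta\tbinom nr.
\]
Thus $B\leq3/(2p)$. With these inequalities, the SDP bound is at most $3/p+1$ whenever $s>0$ and a ball contains at least six words.
\end{remark}

\section{Tables with the new lower bounds}\label{sec:tables}
The constant $\gamma_q$ in our proof is too small to be useful for the lengths in the existing tables. However, for codes with at most about $n$ words we can omit the walk, and follow Lemma~\ref{lem:vertex} by independent rounding. We use a theorem of Hoeffding.

\begin{theorem}[{\cite[Theorem 4]{Hoe56}}]\label{thm:hoeffding}
Let $X$ be a sum of $f$ independent Bernoulli variables with $\E X=fx$. Then $\Pr[X\geq j]\leq\Pr[\Bin(f,x)\geq j]$ for every integer $j\geq fx+1$.
\end{theorem}

For a real number $s\geq1$ and an integer $f\geq s$, define
\begin{equation}\label{eq:pi}
\pi(f,s):=\max_{j\in\mathbb Z,\ s\leq j\leq f}\ \sum_{i=j}^f\binom fi\Bigl(\frac{j-s}f\Bigr)^i\Bigl(1-\frac{j-s}f\Bigr)^{f-i}.
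\end{equation}

\begin{theorem}[Explicit lower bound]\label{thm:explicit}
Let $s=(1-1/q)n-r\geq1$, and let $N\geq s+1$ be an integer with $N\,\pi(N-1,s)<1$. Then $K_q(n,r)\geq N+1$.
\end{theorem}
\begin{proof}
Let $C$ be a family of $N$ words, and take $\zz$ from Lemma~\ref{lem:vertex}. Choose the symbols of a word $\xx$ independently, with $\Pr[x_i=a]=z_{i,a}$.

Fix $\cc\in C$. The number of positions in which $\xx$ and $\cc$ agree is $a_0+X$, where $a_0$ is a fixed integer and $X$ is a sum of $N-1$ independent Bernoulli variables, some of which may be identically zero. Since $e_\cc(\zz)\leq0$, we have $a_0+\E X\leq n/q$. Put $j:=n-r-a_0$. Then $0\leq\E X\leq j-s$, and $\cc$ covers $\xx$ if and only if $X\geq j$.

This is impossible if $j>N-1$. Otherwise, increase the success probabilities until the mean equals $j-s$, and apply Theorem~\ref{thm:hoeffding}. It follows that $\cc$ covers $\xx$ with probability at most $\pi(N-1,s)<1/N$. Hence some word is not covered by $C$.
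\end{proof}

Table~\ref{table:pi} lists the values of~\eqref{eq:pi} that we use for $q=2$. Each is the maximum of at most $18$ explicit rational numbers, and the resulting bounds hold for every $r$.

\begin{table}[H]\centering\small
\begin{tabular}{|c|r|r|r|r||l|}
\hline
$s$ & $N$ & maximizing $j$ & $\pi(N-1,s)\leq$ & $N\,\pi(N-1,s)\leq$ & bound for all $r$\\\hline
$5/2$ & 10 & 7 & 0.0899 & 0.899 & $K_2(2r+5,r)\geq11$\\
$3$ & 13 & 9 & 0.0730 & 0.949 & $K_2(2r+6,r)\geq14$\\
$7/2$ & 16 & 10 & 0.0596 & 0.954 & $K_2(2r+7,r)\geq17$\\
$4$ & 19 & 12 & 0.0487 & 0.926 & $K_2(2r+8,r)\geq20$\\
$9/2$ & 23 & 15 & 0.0434 & 0.999 & $K_2(2r+9,r)\geq24$\\\hline
\end{tabular}
\caption{Applications of Theorem~\ref{thm:explicit} to binary codes}\label{table:pi}
\end{table}

Table~\ref{table:records} shows the eight records of~\cite[Table 1]{GP25} that are improved in this way. The upper bounds are those quoted there.

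\begin{table}[H]\centering\small
\begin{tabular}{|r|r||r|>{\bfseries}r|r|}
\hline
$n$ & $r$ & lower bound in~\cite{GP25} & new lower bound & upper bound\\\hline
18 & 6 & 13 & 14 & 28\\\hline
21 & 7 & 15 & 17 & 32\\\hline
23 & 8 & 14 & 17 & 32\\
24 & 8 & 19 & 20 & 64\\\hline
25 & 9 & 13 & 17 & 32\\
26 & 9 & 17 & 20 & 56\\\hline
27 & 10 & 12 & 17 & 32\\
29 & 10 & 20 & 24 & 64\\\hline
\end{tabular}
\caption{New lower bounds on $K_2(n,r)$}\label{table:records}
\end{table}

\begin{thebibliography}{99}\small
\bibitem{BG81} I.~B\'ar\'any and V.~S.~Grinberg, On some combinatorial questions in finite-dimensional spaces, \emph{Linear Algebra Appl.} 41 (1981), 1--9.
\bibitem{BF81} J.~Beck and T.~Fiala, ``Integer-making'' theorems, \emph{Discrete Appl. Math.} 3 (1981), 1--8.
\bibitem{CHLL97} G.~Cohen, I.~Honkala, S.~Litsyn and A.~Lobstein, \emph{Covering Codes}, North-Holland, 1997.
\bibitem{CFR59} H.~S.~M.~Coxeter, L.~Few and C.~A.~Rogers, Covering space with equal spheres, \emph{Mathematika} 6 (1959), 147--157.
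\bibitem{DS03} B.~Doerr and A.~Srivastav, Multicolour discrepancies, \emph{Combin. Probab. Comput.} 12 (2003), 365--399.
\bibitem{GP25} D.~Gijswijt and S.~Polak, Semidefinite lower bounds for covering codes, arXiv preprint, April 2025.
\bibitem{HHS09} W.~Haas, I.~Halupczok and J.-C.~Schlage-Puchta, Lower bounds for $q$-ary codes with large covering radius, \emph{Electron. J. Combin.} 16 (2009), R133.
\bibitem{Hoe56} W.~Hoeffding, On the distribution of the number of successes in independent trials, \emph{Ann. Math. Statist.} 27 (1956), 713--721.
\bibitem{JK26} M.~Jaber and V.~M.~Kumar, Covering $\mathbb F_2^n$ with Hamming balls, arXiv:2606.07918.
\bibitem{KO08} G.~K\'eri and P.~R.~J.~\"Osterg{\aa}rd, On the minimum size of binary codes with length $2R+4$ and covering radius $R$, \emph{Des. Codes Cryptogr.} 48 (2008), 165--169.
\bibitem{LSZ24} S.~Li, T.~Schramm and K.~Zhou, Discrepancy algorithms for the binary perceptron, arXiv:2408.00796.
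\bibitem{LM15} S.~Lovett and R.~Meka, Constructive discrepancy minimization by walking on the edges, \emph{SIAM J. Comput.} 44 (2015), 1573--1582.
\bibitem{Mar26} M.~Marosi, New upper and lower bounds on covering codes $K_q(n,R)$ for alphabets of size $5\leq q\leq21$, arXiv:2608.19872.
\bibitem{RS26} V.~Reis and Z.~Song, Three standard deviations suffice while one does not, arXiv:2609.34471.
\bibitem{RY99} D.~Revuz and M.~Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd edition, Springer, 1999.
\bibitem{Spe85} J.~Spencer, Six standard deviations suffice, \emph{Trans. Amer. Math. Soc.} 289 (1985), 679--706.
\bibitem{vW88} G.~J.~M.~van Wee, Improved sphere bounds on the covering radius of codes, \emph{IEEE Trans. Inform. Theory} 34 (1988), 237--245.
\end{thebibliography}

\end{document}
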